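# A short proof of the Halbeisen–Schumacher theorem on Ramsey Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbeisen and Schumacher determined the pairs $(m,n)$ for which Ramsey Choice for $m$-element sets implies partial choice for well-orderable families of $n$-element sets. We give a short proof of both directions, based on counting the orbits of a finite group. In a separate supplement we show that well-orderability cannot be dropped: $\mathrm{RC}_n$ does not imply $\mathrm C_n^-$ if $n=5$ or $n\ge 7$.

## 1. Introduction

We identify $n$ with $\{0,\dots,n-1\}$ and write $[Y]^m$ for the set of $m$-element subsets of $Y$. A *partial choice function* for a family is a choice function on an infinite subfamily. We consider four principles.

- $\mathrm C_m$: every family of $m$-element sets has a choice function.
- $\mathrm{RC}_m$: every infinite set has an infinite subset $Y$ such that $[Y]^m$ has a choice function.
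- $\mathrm C_n^-$: every infinite family of $n$-element sets has a partial choice function.
- $\mathrm{WOC}_n^-$: every infinite well-orderable family of $n$-element sets has a partial choice function.

Clearly $\mathrm C_m$ implies $\mathrm{RC}_m$. For a set $P$ of primes, a *$P$-sum* is a sum of members of $P$, with repetitions allowed. We assume throughout that ZF is consistent.

**Theorem 1** (Halbeisen–Schumacher [2, Theorem 1.2]). *Let $m,n\ge2$. Then ZF proves $\mathrm{RC}_m\Rightarrow\mathrm{WOC}_n^-$ if and only if*

> **(M)** *for every finite set $P$ of primes, if $n$ is a $P$-sum then so is $m$.*

### Previous work

Condition (M) goes back to Mostowski [7], who showed that it is necessary for $\mathrm C_m\Rightarrow \mathrm C_n$. Truss [9] studied such implications for ordered and well-ordered families. Montenegro [6] proved $\mathrm{RC}_n\Rightarrow \mathrm C_n^-$ for $n=2,3,4$. Halbeisen and Tachtsis [3] showed that $\mathrm{RC}_m\not\Rightarrow \mathrm C_n^-$ if some prime divides $n$ but not $m$.

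The only earlier proof of Theorem 1 that I know is in [2, §§6–7].

- For the implication, that proof repeatedly refines partitions of the given sets, applying $\mathrm{RC}_m$ anew in each round. Each round iterates a claim with four possible outcomes, which is proved by a case analysis and Kummer's theorem on binomial coefficients.
- For the non-implication, it constructs choice functions in a permutation model explicitly. This uses minimal closed supports, a well-ordering of the supports, distance functions defined from a lexicographic order on a group, and a recursive selection procedure.

### What is new

The proof below has no case analysis and uses none of this apparatus.

- For the implication (§2), we apply $\mathrm{RC}_m$ **once**, to the set of *enumerations* of the given sets, and take a minimal witness. Infinitely many of its fibres are cosets of a single group $G\le S_n$. Minimality replaces both refinement iterations, and a subgroup of prime order replaces the binomial coefficients.
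- For the non-implication (§3), we observe that the classical fixed-point argument for finite choice axioms ([7]; see [5, Chapter 7]) replaces the whole explicit construction. It even gives $\mathrm C_m$ in place of $\mathrm{RC}_m$.

From [2] we keep the idea of lowering $m$ one prime at a time, a slight variant of the permutation model, and the routine use of Pincus's theorem to eliminate atoms. No result of [2] is assumed.

Section 4 contains an additional independence result and is not needed for Theorem 1.

Both directions use Cauchy's theorem and the following observation.

**Lemma 2.** *If a finite group $G$ acts on a $k$-element set and no point is fixed by all of $G$, then $k$ is a sum of primes dividing $|G|$.*

*Proof.* The size of each orbit divides $|G|$ and exceeds $1$, so it is a multiple of a prime dividing $|G|$. ∎

## 2. If (M) holds, the implication is provable

Work in ZF and assume (M) and $\mathrm{RC}_m$. Suppose that $\mathrm{WOC}_n^-$ fails. Then there is a sequence $F_0,F_1,\dots$ of distinct $n$-element sets with no partial choice function.

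Let $X_i$ be the set of bijections $n\to F_i$, and let $X=\bigcup_i X_i$. The sets $X_i$ are pairwise disjoint and have size $n!$. The group $S_n$ acts freely and transitively on each of them by $yg=y\circ g$. The *fibres* of a set $Y\subseteq X$ are the nonempty sets $Y\cap X_i$, ordered by $i$.

**Step 1: a minimal witness.** By $\mathrm{RC}_m$ there is an infinite $Y\subseteq X$ such that $[Y]^m$ has a choice function. Take such a $Y$ whose largest fibre is as small as possible. Then:

> $(*)$ Every colouring of $Y$ with finitely many colours is constant on all but finitely many fibres.

Otherwise, order the colours, and take from each non-monochromatic fibre the points of the least colour occurring in it. These points form an infinite subset of $Y$ whose largest fibre is smaller, contradicting minimality.

**Step 2: the fibres are cosets.** Colour each $y\in Y$ by the set $\{g\in S_n: yg\in Y\}$. By $(*)$ and the pigeonhole principle, infinitely many fibres have the same constant colour $G$. Discard all other fibres. The new $Y$ is still a minimal witness, so $(*)$ still holds. The fibre through each $y\in Y$ is now $yG$.

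If $g,h\in G$ and $y\in Y$, then $yg\in Y$, hence $ygh\in Y$, and hence $gh\in G$. So $G$ is a subgroup of $S_n$.

If $G$ fixed some $a\in n$, then $y(a)$ would depend only on the fibre of $y$, and this would give a partial choice function for the $F_i$. So by Lemma 2, $n$ is a $P$-sum, where $P$ is the set of primes dividing $|G|$. By (M), $m$ is a $P$-sum too.

**Step 3: subtracting a prime.** *If $p\in P$, $k\ge0$, and $[Y]^{k+p}$ has a choice function $f$, then $[Y]^k$ has a choice function.*

By Cauchy's theorem, fix a subgroup $H\le G$ of order $p$. Let $Z\in[Y]^k$. For each $y$ in a fibre disjoint from $Z$, the set $Z\cup yH$ belongs to $[Y]^{k+p}$. Give $y$ a colour in the disjoint union $Z\sqcup H$ by setting

$$
c_Z(y)=\begin{cases} z&\text{if } f(Z\cup yH)=z\in Z,\\[2pt] h&\text{if } f(Z\cup yH)=yh\text{ with } h\in H.\end{cases}
$$

Give the finitely many remaining points of $Y$ one extra colour. By $(*)$, there is a first monochromatic fibre disjoint from $Z$.

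Its colour cannot be an element $h\in H$. Indeed, the map $y\mapsto yh$ is injective, whereas $y\mapsto f(Z\cup yH)$ is constant on each $p$-element coset of $H$ in the fibre. So its colour is an element of $Z$. Assigning this element to $Z$ defines a choice function on $[Y]^k$.

**Conclusion.** Since $m$ is a $P$-sum, finitely many applications of Step 3 give a choice function on $[Y]^0=\{\emptyset\}$. This is absurd. ∎

## 3. If (M) fails, the implication is not provable

### Permutation models

We recall the standard construction [5, Chapter 4]. Work in ZFA (set theory with atoms) together with the Axiom of Choice, and let $\Gamma$ be a group of permutations of the atoms. For a finite set $E$ of atoms, let $\operatorname{fix}(E)\le\Gamma$ be its pointwise stabilizer. We say that $E$ *supports* $x$ if every element of $\operatorname{fix}(E)$ fixes $x$. The objects that hereditarily have finite supports form a transitive model $\mathcal N$ of ZFA.

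**Lemma 3.** *Let $\mathcal T\in\mathcal N$ be a family of sets supported by $E$, and let $U=\operatorname{fix}(E)$. Suppose that for each $t\in\mathcal T$, the group $U_t=\{\gamma\in U:\gamma t=t\}$ fixes an element of $t$. Then $\mathcal T$ has a choice function in $\mathcal N$.*

*Proof.* Using choice outside $\mathcal N$, pick one $t$ from each $U$-orbit in $\mathcal T$, and pick $a_t\in t$ fixed by $U_t$. Put $c(\gamma t)=\gamma a_t$ for $\gamma\in U$. This is well defined because $U_t$ fixes $a_t$. It is a choice function supported by $E$, so it lies in $\mathcal N$. ∎

### The model

Suppose that $n$ is a $P$-sum and $m$ is not. Take $\sigma\in S_n$ whose cycle lengths all lie in $P$. Then $\sigma$ has no fixed point, and its order $q$ is a product of primes in $P$.

Label the atoms by $\omega\times n$ and put $F_i=\{i\}\times n$. Let $\Gamma=\langle\sigma\rangle^\omega$, with the $i$-th factor acting on $F_i$.

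**$\mathrm{WOC}_n^-$ fails in $\mathcal N$.** The sequence $(F_i)_{i\in\omega}$ has empty support, so it lies in $\mathcal N$. Suppose that a finite set $E$ supports a partial choice function $c$ for it. Some $F_i$ in the domain of $c$ is disjoint from $E$. Applying $\sigma$ to this block alone fixes $c$ and $F_i$ but moves $c(F_i)$, a contradiction.

**$\mathrm C_m$, and hence $\mathrm{RC}_m$, holds in $\mathcal N$.** Let $\mathcal T\in\mathcal N$ be a family of $m$-element sets supported by $E$, and let $U=\operatorname{fix}(E)$. For $t\in\mathcal T$, the group $U_t$ induces a finite group $K$ of permutations of $t$. Every $\gamma\in K$ satisfies $\gamma^q=1$, so by Cauchy's theorem every prime dividing $|K|$ lies in $P$. Since $m$ is not a $P$-sum, Lemma 2 shows that $K$ fixes a point of $t$. Lemma 3 now gives a choice function for $\mathcal T$.

### Eliminating atoms

A formula $\varphi(x)$ is *boundable* if ZFA proves it equivalent to its relativization to the cumulative iterated power set $\mathcal P^\alpha(x)$, for some absolutely definable ordinal $\alpha$. We use the following special case of Pincus's transfer theorem for injectively boundable statements ([8, Theorem 3A3]; see also [4, Note 103]).

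> If $\varphi$ and $\psi$ are boundable and the sentence
> $$\forall x\,\bigl(\omega\text{ does not inject into }x\ \Rightarrow\ \varphi(x)\bigr)\ \wedge\ \exists y\,\psi(y)$$
> holds in a permutation model, then it is consistent with ZF.

Let $\varphi(x)$ say that if $x$ is infinite, then it has an infinite subset $Y$ with a choice function on $[Y]^m$. Let $\psi(y)$ say that some countably infinite family of $n$-element subsets of $y$ has no partial choice function. Both formulas are boundable, with $\alpha=\omega+\omega$.

If $\omega$ injects into $x$, then $\varphi(x)$ holds: take a countably infinite $Y\subseteq x$ and choose least elements. So the displayed sentence is equivalent to $\mathrm{RC}_m\wedge\neg\mathrm{WOC}_n^-$, which is therefore consistent with ZF. This completes the proof of Theorem 1. ∎

## 4. Supplement: well-orderability cannot be dropped

Theorem 1 gives $\mathrm{RC}_n\Rightarrow\mathrm{WOC}_n^-$ for every $n\ge2$. Whether $\mathrm{RC}_n\Rightarrow\mathrm C_n^-$ for $n\ge5$ is recorded as open in [1], and I know of no later solution. Lemma 3 also yields a negative answer for every such $n$ except $6$, which we do not decide.

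**Theorem 4.** *Let $m,n\ge2$. If $n$ is a sum of primes not dividing $m$, then ZF does not prove $\mathrm{RC}_m\Rightarrow\mathrm C_n^-$. In particular, ZF does not prove $\mathrm{RC}_n\Rightarrow\mathrm C_n^-$ if $n=5$ or $n\ge7$.*

*Proof.* By hypothesis there is a $\sigma\in S_n$ without fixed points whose order $q$ is coprime to $m$. Let the set of atoms be the union of the blocks

$$F_{k,r}=\{(k,r,a):a<n\}\qquad(k\in\omega,\ r<q^k).$$

Call $k$ the *level*. Let $\Gamma$ be the cyclic group generated by the permutation

$$
\tau(k,r,a)=\begin{cases}(k,r+1,a)&\text{if } r+1<q^k,\\ (k,0,\sigma(a))&\text{if } r+1=q^k.\end{cases}
$$

Then $\tau^{q^k}$ acts as $\sigma$ on each block of level $k$, and it fixes all atoms of lower level. Let $\mathcal N$ be the resulting permutation model.

*$\mathrm C_n^-$ fails in $\mathcal N$.* The family of all blocks has empty support. Suppose that a finite set $E$ supports a partial choice function $c$ for it. Each level is finite, so the domain of $c$ contains a block $F_{k,r}$ whose level exceeds that of every atom in $E$. Then $\tau^{q^k}$ fixes $c$ and $F_{k,r}$ but moves $c(F_{k,r})$, a contradiction.

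*$\mathrm{RC}_m$ holds in $\mathcal N$.* Let $X\in\mathcal N$ be infinite and supported by $E$, and write $U=\operatorname{fix}(E)=\langle\rho\rangle$. Each element of $X$ is fixed by some $\tau^{q^k}$, and hence by $\rho^{q^k}$. So every $U$-orbit in $X$ has size dividing a power of $q$, and there are infinitely many orbits.

Outside $\mathcal N$, take a sequence of distinct orbits $O_0,O_1,\dots$. Every sequence of natural numbers has a nondecreasing subsequence. Applying this to the exponent in $|O_i|$ of each prime factor of $q$, we may assume that $|O_i|$ divides $|O_{i+1}|$ for all $i$. The infinite set $Y=\bigcup_iO_i$ is supported by $E$, so it lies in $\mathcal N$.

Let $t\in[Y]^m$ and write $U_t=\langle\rho^e\rangle$. All $U_t$-orbits in $O_i$ have the same size $\ell_i$, namely the additive order of $e$ modulo $|O_i|$. Thus $\ell_i\mid\ell_{i+1}$ for all $i$. Let $j$ be least with $t\cap O_j\neq\emptyset$. Since $t$ is a union of $U_t$-orbits, $\ell_j$ divides $m$. It also divides a power of $q$, so $\ell_j=1$. Hence $U_t$ fixes a point of $t$, and Lemma 3 gives a choice function on $[Y]^m$.

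The transfer to ZF is as in §3, with "infinite" in place of "countably infinite" in $\psi$.

Finally, if $n=5$ or $n\ge7$, then Euler's totient of $n$ exceeds $2$. So $n=a+b$ with $a,b\ge2$ both coprime to $n$. Each of $a$ and $b$ is a multiple of a prime not dividing $n$, so the hypothesis holds with $m=n$. ∎
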